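# Lions' maximal regularity problem: a necessary and sufficient condition on the time dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which continuous bounds on the oscillation in time guarantee maximal $L^2$-regularity for non-autonomous symmetric forms. The same criterion is necessary and sufficient for divergence-form operators with complex coefficients, and already for the real scalar equation $u_t=(au_x)_x+f$ on an interval. In particular, finite $p$-variation in time suffices if and only if $p<2$. We also show that the critical regularity $W^{1/2,2}$ does not suffice. This answers all three parts of a problem of Arendt, Dier and Fackler.

## 1. Introduction

Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of separable Hilbert spaces, with norms $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. We write $\|\cdot\|_2$ for the $L^2(H)$-norm over the time interval in question. A *form* is a weakly measurable, uniformly bounded and uniformly coercive family $A(t)\in\mathcal L(V,V')$. Quasi-coercive forms reduce to this case by an exponential shift. By Lions' theorem [L], the problem
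$$u'+A(t)u=f,\qquad u(0)=u_0$$
is well posed in $L^2(V)\cap H^1(V')$. The form has *maximal regularity* if
$$u\in H^1(0,T;H)\cap C([0,T];V)\quad\text{for all }u_0\in V,\ f\in L^2(0,T;H).$$
Lions asked how much time regularity is needed to obtain $u'\in L^2(H)$. This is the property that identifies boundary and transmission conditions. It is the reason why Arendt, Dier and Kramar Fijavž [ADK], using [ADLO], assume Lipschitz conductivities in their study of diffusion in networks.

### Known results

The following conditions give $u'\in L^2(H)$, at least for $u_0=0$.

- Hölder continuity of order greater than $1/2$ (Ouhabaz–Spina [OS]), or a modulus of continuity $\varphi$ with $\int_0\varphi(h)h^{-3/2}\,dh<\infty$ (Haak–Ouhabaz [HO]).
- Bounded variation, for symmetric forms (Dier [D]) and for elliptic operators (Fackler [F2]).
- $W^{s,2}$-regularity with $s>1/2$ (Dier–Zacher [DZ]).
- For elliptic operators, a half-derivative condition of BMO type, imposed pointwise in space (Auscher–Egert [AE]).
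- Piecewise $W^{1/2,2}$-regularity, together with the uniform Kato square root property and local smallness of $\sup_t\int\|A(t)-A(s)\|^2|t-s|^{-1}ds$ (Achache–Ouhabaz [AO]).

In the other direction, Fackler [F1] found a symmetric counterexample of class $C^{1/2}$. Bechtel, Mooney and Veraar [BMV] found counterexamples in divergence form. Recently Niebel [N] found a real scalar one of class $C^{1/2}$.

Arendt, Dier and Fackler [ADF, Problem 10.2] asked whether $W^{1/2,2}$ alone suffices for symmetric forms, for forms with the uniform Kato property, or for all forms. They also left open the critical line $W^{1/p,p}$, $1<p<2$.

### The criterion

A *gauge* on a compact interval $J$ is a pseudometric $\omega$ such that $\omega(s',t')\le\omega(s,t)$ whenever $s\le s'\le t'\le t$. Every bounded function $F$ with values in a normed space has a gauge $\omega_F(s,t)=\operatorname{osc}_{[s,t]}F$. For an interval $I$, let $\omega(I)$ be the $\omega$-diameter of its interior, and put $\delta_I(t)=\operatorname{dist}(t,\mathbb R\setminus I)$.

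**Definition.** A *weighted tree* for $\omega$ on $J$ consists of a number $\varepsilon>0$, successively refining finite partitions $\mathcal P_0=\{J\},\mathcal P_1,\dots$ of $J$ into nondegenerate intervals (*cells*), and weights $\theta_I>0$, such that
$$\omega(I)\le\varepsilon_I:=2^{-n}\varepsilon\qquad(I\in\mathcal P_n),\tag{T1}$$
$$\sum_{I:\ r<\delta_I(t)\le2r}\theta_I\le1\qquad(t\in J,\ r>0).\tag{T2}$$
Sums run over the cells of all levels, and cells of different levels count as distinct. The *cost* of the tree is $\big(\sum_I\varepsilon_I^2/\theta_I\big)^{1/2}$. Let $\Gamma(\omega,J)\in[0,\infty]$ be the infimum of all costs.

**Theorem 1.** *For a gauge $\omega$ on $[0,T]$, consider the following statements.*

**(a)** *$\Gamma(\omega,[0,T])<\infty$.*

**(b)** *Every symmetric form, on any Gelfand triple, with $\|A(t)-A(s)\|\le C\omega(s,t)$ has maximal regularity.*

**(c)** *Every operator $-\operatorname{div}a(t,x)\nabla$ with bounded, uniformly elliptic, complex coefficients satisfying $\|a(t)-a(s)\|_\infty\le C\omega(s,t)$ has maximal regularity in $L^2(\Omega)$. Here $\Omega$ is $\mathbb R^d$, or a bounded strongly Lipschitz domain with Dirichlet or Neumann conditions.*

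**(d)** *For every real $a$ on $[0,T]\times(0,\pi)$ with $|a-1|\le\frac12$ and $\|a(t)-a(s)\|_\infty\le\omega(s,t)$, the solution of the Dirichlet problem*
$$u_t-(au_x)_x=\sin x,\qquad u(0,x)=\sin x\tag{1}$$
*satisfies $u_t\in L^2((0,T)\times(0,\pi))$ and $u(T)\in H^1_0(0,\pi)$.*

*Then (a) implies (b), (c) and (d). If $\omega$ is continuous, all four are equivalent.*

*If $\omega$ is continuous and $\Gamma(\omega,J)=\infty$ for a compact interval $J\subset(0,T)$, then $u_t\in L^2$ fails for some $a$ as in (d), with zero initial value and a smooth right-hand side.*

**Corollary 2.** *Let $\varphi$ be a concave homeomorphism of $[0,\infty)$. For symmetric forms, and likewise for the coefficients in (c), the following hold.*

**(i)** *The bound $\|A(t)-A(s)\|\le C\varphi(|t-s|)$ implies maximal regularity if and only if $\int_0^1\varphi(h)^2h^{-2}dh<\infty$.*

**(ii)** *The existence of a nondecreasing $\sigma$ with $\|A(t)-A(s)\|\le C\varphi(|\sigma(t)-\sigma(s)|)$ implies maximal regularity if and only if $\int_0^1\varphi(h)h^{-3/2}dh<\infty$.*

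*In particular, finite $p$-variation implies maximal regularity if and only if $p<2$.*

The $H^1(H)$-estimate in (i) follows from [AO], and the failure for $\varphi(h)=h^{1/2}$ is due to [F1, N]. The necessity in (i) for every $\varphi$, and statement (ii), appear to be new. For symmetric forms and elliptic operators, the $p$-variation statement contains both the Hölder theorem and the bounded variation theorems.

**Theorem 3.** *There are a real coefficient $a\in C([0,1]\times[0,\pi])$, arbitrarily close to $1$ and smooth for $t<1$, and a function $f\in L^2((0,1)\times(0,\pi))$ such that*
$$a\in W^{1/p,p}(0,1;C[0,\pi])\quad\text{for every }1<p<\infty,$$
*but the solution of the Dirichlet problem $u_t-(au_x)_x=f$, $u(0)=0$, has $u_t\notin L^2$.*

Thus all three parts of [ADF, Problem 10.2] have a negative answer, and the smallness hypothesis of [AO] cannot be omitted.

Theorem 1 characterizes classes of forms defined by oscillation bounds, not individual forms. It does not subsume the integral conditions of [AE, AO], or results for forms without the Kato property.

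The approximation by step forms and the use of holomorphic dependence follow [F2]. The weights are modelled on majorizing measures [T], and the summation by parts on Young's integral. The Lipschitz functions in §4 are related to the analysis of metric arcs in [FG]. Oscillations at the parabolic scale, used in §6, also drive the example in [N].

## 2. Preliminaries

We use three elementary facts about trees.

**(F1)** All weights are at most $1$. The functional $\Gamma$ is monotone and homogeneous in $\omega$, and invariant under affine changes of time. A tree with a constant in place of $1$ in (T2), or with $16^{-n}$ in place of $2^{-n}$ in (T1), yields a weighted tree of comparable cost: rescale the weights and, in the second case, repeat each partition four times.

**(F2)** Let $\gamma_n$ be the cost of the levels $\ge n$ of a tree, and let $J'$ be a subinterval of a cell of $\mathcal P_n$. Intersecting $\mathcal P_n,\mathcal P_{n+1},\dots$ with $J'$ gives a tree on $J'$ of cost $\lesssim\gamma_n$. Indeed, at most two cells of level $n+j$ are shortened. Give these the weight $2^{-j}$, and then divide all weights by $3$.

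**(F3)** If $\Gamma$ is finite on two adjacent intervals, it is finite on their union. To see this, enlarge the two values of $\varepsilon$ to a common large value, add a root, and rescale the weights.

We may assume that the spaces are complex. Put
$$q_t(w)=\int_0^\infty|A(t)e^{-rA(t)}w|^2\,dr .$$
We shall prove sufficiency whenever, for some $L$ and all $s,t$ and $w\in V$,
$$\begin{gathered}\|A(t)\|\le L,\qquad \operatorname{Re}\langle A(t)w,w\rangle\ge L^{-1}\|w\|^2,\qquad L^{-1}\|w\|^2\le q_t(w)\le L\|w\|^2,\\ \|A(t)-A(s)\|\le L\omega(s,t),\qquad|q_t(w)-q_s(w)|\le L\omega(s,t)\|w\|^2.\end{gathered}\tag{H}$$

In case (b), (H) holds because $q_t(w)=\frac12\langle A(t)w,w\rangle$.

In case (c), add the identity if needed for coercivity. The Kato square root theorem [AHLMT, AT1, AT2] says that $D(A^{1/2})=V$ and $|A^{1/2}w|\simeq\|w\|$, with constants depending only on $\Omega$ and the ellipticity bounds. With the energy equality for the semigroup, it gives
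$$q(w)\simeq\int_0^\infty\|e^{-rA}A^{1/2}w\|^2dr\simeq\|w\|^2.$$
The operator $w\mapsto Ae^{-\,\cdot\,A}w$, from $V$ to $L^2(\mathbb R_+;H)$, is therefore bounded uniformly on each ellipticity class. It depends holomorphically on $a\in L^\infty$, because $Ae^{-rA}$ does for each $r>0$. Cauchy's estimate shows that it is Lipschitz in $a$ on each ellipticity class. This proves (H).

Finally, let $A$ be constant and satisfy (H). Solutions with data in $V\times L^2(H)$ belong to $H^1(H)\cap C(V)$, and
$$q(u(t))+\tfrac12\int_s^t|Au|^2\le q(u(s))+C\int_s^t|f|^2.\tag{2}$$
To see this, define $M$ by $(Mw,y)=\int_0^\infty(e^{-rA}w,Ae^{-rA}y)\,dr$. The energy equality shows that $M$ is bounded on $H$ and that $2\operatorname{Re}(Mw,w)=|w|^2$. Also $q(w,y)=(MAw,y)$ for $w\in D(A)$. For smooth data we obtain
$$\tfrac d{dt}q(u)=-|Au|^2+2\operatorname{Re}(MAu,f),$$
and the assertions follow by density.

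## 3. Sufficiency

In this section constants depend only on $L$.

**Proposition 4.** *There are $\gamma_*,K_*>0$ such that, if (H) holds on $J$ and $\Gamma(\omega,J)<\gamma_*$, then solutions on $J$ satisfy*
$$\|u'\|_2+\sup_J\|u\|\le K_*(\|u_0\|+\|f\|_2).$$

### 3.1. Step forms

Fix a tree of cost less than $\gamma_*$ and a level $N$. On each cell of $\mathcal P_N$, replace $A$ by its value at the midpoint. Until §3.4, $A$ denotes this step form.

By (F2), every subinterval of $J$ carries a finite tree satisfying (T2), of cost $\gamma\le C\gamma_*\le1$, with two properties: $A$ is constant on the leaves, and $A$ and $q$ oscillate by at most $L\varepsilon_I$ inside each cell $I$.

Write $\hat I$ for the parent of $I$, and $P\preceq I$ if $P$ is $I$ or a descendant of $I$. Let $[F]_I$ be the increment of a function $F$ over $I$. Fix a value $A_I$ taken by $A$ inside $I$, with corresponding form $q_I$.

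For $J'\subset J$, let $K(J')$ be the least $K\ge1$ such that
$$\|u'\|_2+\sup\|u\|\le K(\|u_0\|+\|\xi\|_*+\|f\|_2)\tag{3}$$
for all solutions of $\pm u'+Au=f+\xi$ on all subintervals of $J'$. Here $\xi\in V'$ is constant in time. The value $u_0\in V$ is prescribed at the left endpoint for the sign $+$, and at the right endpoint for the sign $-$.

If $A$ is constant on $J'$, then $K(J')\le C$, by (2) applied to $u-A^{-1}\xi$. If two adjacent intervals have constants at most $K$, their union has constant at most $3K^2$. In particular, $K(J)$ is finite. We must bound it independently of $N$.

Let $\Lambda$ be the positive self-adjoint operator in $H$ with $|\Lambda^{1/2}w|=\|w\|$, and put
$$\mu(\lambda)=\min(\lambda,\lambda^{-1})^{1/4}.$$
The next lemma says that, at distance $r$ from its terminal time, an adjoint solution is concentrated where $\Lambda\approx1/r$.

**Lemma 5.** *Let $I=[t_0,t_1]$ and $K(I)\le K$. Let $-v'+A^*v=0$ on $I$, with $v(t_1)=y\in H$ and $\|y\|_*\le1$. Writing $r=t_1-s$, we have*
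$$\int_I\Big(|v|^2+r\|v\|^2+|\mu(r\Lambda)^{-1}v|^2\Big)\,ds\lesssim K^2,\tag{4}$$
$$\Big\|\int_Pv\,ds\Big\|\lesssim K\|v\|_{L^2(P;H)}\quad\text{for every interval }P\subset I.\tag{5}$$

*Proof.* If $u'+Au=f$, then $(u(t_1),y)=(u(t_0),v(t_0))+\int_I(f,v)$. Hence (3) gives $\|v\|_2\le K$ and $\|v(t_0)\|_*\le K$. Integrating the derivative of $r|v|^2$ gives $\int r\|v\|^2\lesssim K^2$. By the equation, $\int r\|v'\|_*^2\lesssim K^2$ as well.

For scalar functions and all $\lambda,R>0$,
$$\int_0^R(r\lambda)^{-1/2}|\phi|^2dr\lesssim\int_0^Rr\big(\lambda|\phi|^2+\lambda^{-1}|\phi'|^2\big)dr+\lambda^{-1}|\phi(R)|^2.$$
To prove this, scale to $\lambda=1$. The range $r\ge1$ is immediate. For $r<R_1=\min(R,1)$ use
$$|\phi(r)|^2\le2|\phi(R_1)|^2+2\log(1/r)\int_0^Rs|\phi'(s)|^2ds,$$
together with $|\phi(1)|^2\lesssim\int_{1/2}^1(|\phi|^2+|\phi'|^2)$ if $R>1$.

By the spectral theorem, it follows that $\int|(r\Lambda)^{-1/4}v|^2\lesssim K^2$. Since $\mu(\lambda)^{-2}\le\lambda^{-1/2}+\lambda$, this proves (4).

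For (5), let $P=[c,d]$ and $\xi\in V'$. Solve
$$z_1'+Az_1=\xi,\quad z_1(c)=0,\qquad -z_2'+Az_2=\xi,\quad z_2(d)=0.$$
Let $\chi$ be affine with $\chi(c)=1$ and $\chi(d)=0$. Then $z=\chi z_1+(1-\chi)z_2$ vanishes at $c$ and $d$, and
$$z'+Az=\xi+g,\qquad g=2(1-\chi)z_2'+\chi'(z_1-z_2).$$
By (3) and Poincaré's inequality, $\|g\|_2\le4K\|\xi\|_*$. Pairing with $v$ gives $\langle\xi,\int_Pv\rangle=-\int_P(g,v)$, which proves (5). ∎

### 3.2. Increments over the tree

**Lemma 6.** *Let $J'\subset J$ carry a finite tree as above, of cost $\gamma$, and let $K=K(J')$. Suppose $u\in H^1(J';H)\cap C(J';V)$ and $h:=Au-\xi\in L^2(J';H)$ for some $\xi\in V'$. Put $U=\sup\|u\|$. Then*
$$\sum_I\varepsilon_I\|[u]_I\|\lesssim K^2\gamma\,(\|u'\|_2+\|h\|_2+\gamma U).$$

*Proof.* We first draw two consequences of (T2). Put
$$e_I^2=\int_I\Big(|\mu(\delta_I(s)\Lambda)u'(s)|^2+|\mu(\delta_I(s)\Lambda)h(s)|^2\Big)ds.$$
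By (T2), $\sum_{I\ni s}\theta_I\mu(\delta_I(s)\lambda)^2\lesssim\sum_{j\in\mathbb Z}\mu(2^j\lambda)^2\lesssim1$. Hence
$$\sum_I\theta_Ie_I^2\lesssim\|u'\|_2^2+\|h\|_2^2.\tag{6}$$

For $P\preceq I$ put
$$\kappa(P,I)=\frac{|P|}{|P|+\operatorname{dist}(P,\partial I)}.$$
This increases with $P$ and decreases with $I$. If $t$ is the midpoint of $P$ and $P\preceq P'\preceq I$, then $|P|/2\le\delta_{P'}(t)\le|P|/\kappa(P,I)$. Thus (T2) gives
$$\sum_{P\preceq P'\preceq I}\theta_{P'}\lesssim1+\log(1/\kappa(P,I)).$$
In each of the following two sums, the terms with $\kappa\ge2^{-j}$ therefore have total weight $O(1+j)$. Consequently, for almost every $s$,
$$\sum_{P:\ s\in P\preceq I}\theta_P\,\kappa(P,I)^{1/2}\lesssim1,\qquad\sum_{I:\ I\succeq P}\theta_I\,\kappa(P,I)^{1/2}\lesssim1.\tag{7}$$
Define $\pi_I^2=\sum_{P\preceq I}\varepsilon_P^2\theta_P^{-1}\kappa(P,I)^{1/2}$. By (7),
$$\sum_I\theta_I\pi_I^2\lesssim\gamma^2.\tag{8}$$

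We claim that
$$\|[u]_I\|\lesssim K^2(e_I+U\pi_I).\tag{9}$$
The lemma follows from (6), (8), (9) and the Cauchy–Schwarz inequality.

Let $I=[t_0,t_1]$. By averaging, choose $m$ in the middle third of $I$ such that
$$h(m)=A(m)u(m)-\xi\in H,\qquad |I|\,\big|\mu(|I|\Lambda)h(m)\big|^2\lesssim e_I^2 .$$
Take $y$ and $v$ as in Lemma 5. Applying $\partial_s+A$ to $u-u(m)$ and pairing with $v$ gives
$$(u(t_1)-u(m),y)=\int_m^{t_1}(u'+h,v)-\int_m^{t_1}(h(m),v)-\int_m^{t_1}\langle(A(s)-A(m))u(m),v\rangle .$$

On $[m,t_1]$ we have $\delta_I(s)\le t_1-s\le2\delta_I(s)$. So the first integral is $O(Ke_I)$ by (4). The second is also $O(Ke_I)$, by (4), the choice of $m$, and the inequality $\mu(r\lambda)^2\le(|I|/r)^{1/2}\mu(|I|\lambda)^2$ for $r\le|I|$.

For the third integral, write
$$A(s)-A(m)=\sum_{P\preceq I}1_P(s)\Delta_P,$$
where $\Delta_I=A_I-A(m)$, and $\Delta_P=A_P-A_{\hat P}$ otherwise. Then $\|\Delta_P\|\lesssim\varepsilon_P$. The measure $d\rho=(|v|^2+(t_1-s)\|v\|^2)\,ds$ has mass $O(K^2)$ on $I$. Combining (5) with the direct Cauchy–Schwarz bound gives
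$$\Big\|\int_{P\cap[m,t_1]}v\Big\|^2\lesssim\min\Big(K^2,\frac{|P|}{\operatorname{dist}(P,\partial I)}\Big)\rho(P)\lesssim K^2\kappa(P,I)\rho(P).$$
By (7), the third integral is therefore bounded by a constant times
$$UK\,\pi_I\Big(\sum_{P\preceq I}\theta_P\,\kappa(P,I)^{1/2}\rho(P)\Big)^{1/2}\lesssim UK^2\pi_I .$$

Taking the supremum over $y$ bounds $\|u(t_1)-u(m)\|$. The hypotheses are invariant under time reflection, so the same bound holds for $\|u(t_0)-u(m)\|$. This proves (9). ∎

### 3.3. Closing the estimate

Let $u'+Au=f+\xi$ on $J'=[s,t]$, and put
$$h=Au-\xi,\qquad X=\|u'\|_2+U,\qquad D=\|u(s)\|+\|\xi\|_*+\|f\|_2.$$
Let $E_I(w)=q_I(w-A_I^{-1}\xi)$. Telescoping along the tree gives
$$\sum_{I\text{ leaf}}[E_I(u)]_I=[E_{J'}(u)]_{J'}+\sum_{I\ne\text{root}}[(E_I-E_{\hat I})(u)]_I.$$
By (H), each term of the last sum is $O\big(\varepsilon_I(U+\|\xi\|_*)\|[u]_I\|\big)$. Apply (2) on each leaf, and then Lemma 6. Since $h=f-u'$, we get
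$$E_{J'}(u(t))+\tfrac12\|h\|_2^2\le E_{J'}(u(s))+C\|f\|_2^2+CK(J')^2\gamma\,(X+D)^2.\tag{10}$$
Using this also on the intervals $[s,t']$ with $t'<t$, we obtain
$$X^2\le C_1D^2+C_1K(J')^2\gamma_*(X+D)^2,\tag{11}$$
where $C_1$ depends only on $L$. The same holds for the reversed equation.

Choose $K_*$ at least as large as $\sqrt{2C_1+1}$ and as the constant for autonomous forms. Then choose $\gamma_*$ so small that $9C_1K_*^4\gamma_*\le\frac14$.

We prove $K(J')\le K_*$ by induction on the number of jumps of $A$ inside $J'$. This holds if there are none. Otherwise, splitting $J'$ at a jump gives $K(J')\le3K_*^2$. Now (11), applied on every subinterval of $J'$, gives $X^2\le(2C_1+1)D^2$. Hence $K(J')\le K_*$.

### 3.4. The limit

As $N\to\infty$, the step forms converge to $A$ uniformly off a countable set. By Lions' estimate, their solutions converge in $L^2(V)\cap C(H)$. Weak lower semicontinuity proves Proposition 4. ∎

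Now suppose (a) holds, and fix a tree of finite cost. Then $\gamma_n\to0$ in (F2). For large $n$, apply Proposition 4 successively on the cells of $\mathcal P_n$. It follows that $u\in H^1(H)$ and that $u$ is bounded, hence weakly continuous, in $V$.

Fix $s<T$. By (T1) and (H), the limit $q_+=\lim_{t\downarrow s}q_t$ exists in norm. For every $n$, the interval $[s,t]$ lies in a cell of $\mathcal P_n$ when $t$ is close to $s$. For large $n$, passing to the limit in (10) with $\xi=0$ gives
$$q_+(u(t))\le q_+(u(s))+C\int_s^t|f|^2+C\gamma_n(\|u(s)\|+\|f\|_2)^2.$$
So $\limsup_{t\downarrow s}q_+(u(t))\le q_+(u(s))$. Together with weak continuity, this gives right continuity in $V$.

Left continuity follows by applying the same argument to the reversed equation $-u'+Au=f-2u'\in L^2(H)$. Thus (a) implies (b) and (c). Each of these implies (d).

## 4. Necessity

In this section $\omega$ is continuous, $H=L^2(0,\pi)$, $V=H_0^1(0,\pi)$, $\|w\|=|w_x|$ and $\Lambda=-\partial_x^2$. We first find small coefficients whose linear response is not small.

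**Lemma 7.** *Suppose $|J|\le1$ and $\Gamma(\omega,J)=\infty$. Let $g\in V$ be real, with $\|g\|\le R$ and $\|g_x\|_{L^1}\ge\frac12$. For every $\eta>0$ there is a real function $b(t,x)$, with time support compactly contained in the interior of $J$, such that:*

1. *$\|b\|_\infty\le\eta$ and $\|b(t)-b(s)\|_\infty\le\eta\,\omega(s,t)$;*
2. *$\Gamma(\omega_b,J)\le C$, an absolute constant;*
3. *the solution of $z'+\Lambda z=(bg_x)_x$ on $\mathbb R$ that vanishes before $J$ satisfies $\|z'\|_2\ge c(R)>0$.*

*Proof.* **Step 1: a tree.** Let $\varepsilon_n=16^{-n}\omega(J)$, and write $\varepsilon_I=\varepsilon_n$ for cells of level $n$. Starting with $J$, cut each cell of level $n$ from left to right into pieces of $\omega$-diameter $\varepsilon_{n+1}$, and join the remainder to the last piece. By continuity this gives finite partitions with
$$\varepsilon_I\le\omega(I)<2\varepsilon_I.$$

Call a cell *thick* if it has at least $64$ children. Call a child of a thick cell *good* unless it is among the first two or the last two children. Every cell has fewer than $64$ children that are not good. A good cell $I$ has adjacent siblings $I^-$ and $I^+$.

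**Step 2: optimal weights.** Fix $N$. Sums below run over levels $\le N$. A *chain* is a nonempty set of the form $\{I:r<\delta_I(t)\le2r\}$. There are finitely many chains, each consists of consecutive cells on one branch, and every cell lies in some chain.

For a probability $\nu$ on the set of chains, let $\nu(I)$ be the probability that the chain contains $I$. Set
$$S=S_N=\max_\nu\sum_I\varepsilon_I\,\nu(I)^{1/2},$$
and fix a maximizer $\nu$. Varying $\nu$ towards the point mass at a chain $\mathcal C$ shows that all $\nu(I)$ are positive and that $\sum_{I\in\mathcal C}\varepsilon_I\nu(I)^{-1/2}\le S$.

Hence the weights $\theta_I=\varepsilon_I/(S\nu(I)^{1/2})$ satisfy (T2) and have cost $S$. They lie in $[\varepsilon_I^2/S^2,1]$. If $S_N$ had a bounded subsequence, a diagonal limit and (F1) would give $\Gamma(\omega,J)<\infty$. Therefore $S_N\to\infty$.

**Step 3: reduction to good cells.** Say that an interval $Q$ *sees* a good cell $I$ if one of $I^\pm$ lies in $Q$ and the other misses the interior of the concentric triple $3Q$. Put
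$$G=\sup_p\sum_{I\text{ good}}\varepsilon_I\,p(I)^{1/2},\qquad p(I)=\sum_{Q\text{ sees }I}p_Q,$$
where $p$ ranges over finitely supported probabilities on intervals of length at most $1$. We claim that
$$S\lesssim\varepsilon_0+G.\tag{12}$$

Group the good children of each thick cell into adjacent pairs, with at most one left over. In each pair, the shorter interval sees the longer. Give the shorter one mass proportional to $\varepsilon_I^2$. This shows that $\sum_{\text{good}}\varepsilon_I^2\le3G^2$. Thus $\Sigma^2:=\sum_I\varepsilon_I^2$ satisfies
$$\Sigma^2\le\varepsilon_0^2+3G^2+\tfrac{64}{256}\Sigma^2,$$
and so $\Sigma\lesssim\varepsilon_0+G$.

Let $\nu^*(I)$ be the probability that the chain contains both $I$ and its parent. Each chain has exactly one top cell, so $\sum_I(\nu(I)-\nu^*(I))=1$. Therefore
$$S\le\Sigma+\sum_I\varepsilon_I\nu^*(I)^{1/2}.$$
The values of $\nu^*$ on the children of a cell $P$ sum to at most $\nu(P)$. By Cauchy–Schwarz, the children of $P$ that are not good contribute at most $\frac8{16}\varepsilon_P\nu(P)^{1/2}$. Their total contribution is at most $S/2$.

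Finally, suppose the chain defined by $(t,r)$ contains a good cell $I$ and its parent. Then $[t-r,t+r]\subset I$, and an endpoint of the parent lies within $2r$ of $t$. So $[t+r,t+2r]$ or $[t-2r,t-r]$ sees $I$. Fix one pair $(t,r)$ for each chain, and give half the mass of the chain to each of these two intervals. This shows that the good cells contribute at most $\sqrt2\,G$, which proves (12). In particular, $G\gtrsim S$ for large $N$.

**Step 4: the coefficient.** Define a probability measure $m$ on $J$ by dividing the mass of each cell of the infinite tree among its children in proportion to their $\omega$-diameters. Put $\ell(I)=\omega(I)/m(I)$.

By the triangle inequality, $\ell$ does not decrease from parent to child. In particular $m(I)\le\omega(I)/\omega(J)$, so this construction gives a continuous distribution function. If the parent is thick, $\ell$ at least doubles, because $64\varepsilon_{n+1}=4\varepsilon_n$.

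For good $I$, let $\beta_I$ rise from $0$ to $1$ on $I^-$, equal $1$ on $I$, fall to $0$ on $I^+$, and vanish elsewhere. On $I^\pm$ take it affine in the distribution function of $m$. For real functions $\sigma_I(x)$ with $|\sigma_I|\le1$, to be chosen later, set
$$b^0(t,x)=\sum_{I\text{ good}}\varepsilon_I\beta_I(t)\sigma_I(x),\qquad b=b^0/S.$$
At any time at most three terms of each level are nonzero, so $\|b^0\|_\infty\le\varepsilon_0$.

Let $P$ be a cell of any level $n$. A term of level $\le n$ varies on $P$ only if $I^-$ or $I^+$ is a cell $P'\succeq P$. Such a $P'$ has a thick parent, and it accounts for an oscillation of at most
$$2\varepsilon_{P'}\frac{m(P)}{m(P')}\le2\omega(P)\frac{\ell(P')}{\ell(P)}.$$
These bounds sum geometrically to at most $4\omega(P)$. The terms of level $>n$ oscillate by at most $6\sum_{j>n}\varepsilon_j\le\varepsilon_n$. Hence
$$\omega_{b^0}(P)\le9\varepsilon_P.$$
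If $\omega(s,t)<\varepsilon_n$, then $[s,t]$ lies in at most two adjacent cells of level $n$. It follows that $\|b^0(t)-b^0(s)\|_\infty\le288\,\omega(s,t)$. This gives assertion 1 for large $N$.

On each cell of level $N$, $b^0$ is affine in the distribution function of $m$. Continue the finite tree of Step 2 by repeated division into $16$ parts of equal $m$-measure, with weight $2^{-j}$ at level $N+j$. The oscillation of $b^0$ on these cells is at most $9\varepsilon_{N+j}$. Each cell of level $N$ adds $O(\varepsilon_N^2)$ to the squared cost. By (F1), $\Gamma(\omega_{b^0},J)\lesssim S$, which is assertion 2.

**Step 5: the response.** Choose $p$ attaining at least $G/2$. Let $\psi_Q$ be the trapezoidal function equal to $1$ on $Q$ with support $3Q$, and let $k_Q=\lceil|Q|^{-1/2}\rceil$. With independent random signs, put
$$w(t,x)=\sum_Q\pm\, p_Q^{1/2}\,\psi_Q(t)\,\frac{\sin k_Qx}{k_Q},\qquad d_I(x)=\int\beta_I(t)\,w_{xt}(t,x)\,dt.$$
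Since $1\le k_Q^2|Q|\le4$, we have $\mathbb E\|w'-\Lambda w\|_2^2\lesssim1$.

If $Q$ sees $I$, then $|\int\beta_I\psi_Q'|=1$. When $p(I)>0$, Khintchine's inequality therefore gives
$$\mathbb E|d_I(x)|\gtrsim\Big(\sum_{Q\text{ sees }I}p_Q\cos^2k_Qx\Big)^{1/2}\ge p(I)^{-1/2}\sum_{Q\text{ sees }I}p_Q\cos^2k_Qx.$$
For every integer $k\ge1$, the set $\{|\cos kx|<\rho\}\subset(0,\pi)$ has measure at most $\pi\rho$. Choosing $\rho$ small in terms of $R$, we get
$$\int_0^\pi|g_x|\cos^2kx\,dx\ge\rho^2\big(\tfrac12-R\sqrt{\pi\rho}\big)\ge c(R).$$
Thus $Y=\sum_{\text{good}}\varepsilon_I\int|g_xd_I|\,dx$ satisfies $\mathbb EY\ge c(R)G$. After decreasing $c(R)$, we can fix signs with $Y>c(R)\,G\,\|w'-\Lambda w\|_2$.

Take $\sigma_I=\operatorname{sign}(g_xd_I)$. We may assume $\|z'\|_2<\infty$. Testing the equation for $z$ with $w'$ gives
$$\frac YS=\iint bg_xw_{xt}=-\int(z',w'-\Lambda w)\,dt\le\|z'\|_2\,\|w'-\Lambda w\|_2.$$
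Since $G\gtrsim S$, assertion 3 follows. ∎

**Lemma 8.** *In Lemma 7, suppose also that $\eta\le1$, $g\in D(\Lambda)$ and $|J|\,|\Lambda g|^2\le1$. After multiplying $b$ by a number in $(0,1)$ depending only on $R$, Proposition 4 applies to the coefficient $1+b$ on $J$, with an absolute constant, and the solution of*
$$Z_t-((1+b)Z_x)_x=(bg_x)_x$$
*on $\mathbb R$ that vanishes before $J$ satisfies $0<c_1(R)\le\|Z'\|_2\le C(R)$.*

*Proof.* Let $Z^\zeta$ be the solution with $\zeta b$ in place of $b$, for complex $\zeta$. By §2 and assertion 2, there is an absolute $\zeta_0\in(0,\frac12]$ such that Proposition 4 applies to $1+\zeta b$ for $|\zeta|\le\zeta_0$.

On $J$, the function $g+Z^\zeta$ solves the equation with coefficient $1+\zeta b$, initial value $g$ and right-hand side $\Lambda g$. After $J$, $Z^\zeta$ solves the heat equation. Hence $\|(Z^\zeta)'\|_2\le C(R)$.

By Lions' theorem, $\zeta\mapsto Z^\zeta$ is holomorphic in $L^2(V)$, with value $0$ and derivative $z$ at $\zeta=0$. The uniform bound makes $\zeta\mapsto(Z^\zeta)'$ holomorphic in $L^2(H)$. Cauchy's estimates give
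$$\|(Z^\zeta)'-\zeta z'\|_2\le C(R)|\zeta|^2\qquad(|\zeta|\le\zeta_0/2).$$
Choose $\zeta>0$ small in terms of $R$. ∎

We call the function $b$ obtained in Lemma 8 a *block*.

**Proof that (d) implies (a).** Suppose $\Gamma(\omega,[0,T])=\infty$. By (F2), (F3) and compactness, there are a point $\tau$ and a side of $\tau$ such that $\Gamma$ is infinite on every interval on that side with endpoint $\tau$.

For real $b$ supported in $[0,T]$ with $\|b\|_\infty\le\eta_0\le\frac12$, let $u_b$ solve (1) on $[0,\infty)$ with $a=1+b$. Put
$$\mathcal E(b)=\int_0^\infty|u_b'|^2dt.$$
The function $u_b-\sin$ depends continuously on $b\in L^\infty$, in $L^2(V)\cap L^\infty(H)$. So $\mathcal E$ is lower semicontinuous. Fix $\eta_0$ so small that $|u_b(t)|\ge1$ for all $t$. Then $\|\partial_xu_b(t)\|_{L^1}\ge\frac12$.

Let $b$ be a finite, possibly empty, sum of blocks with disjoint time supports on the chosen side of $\tau$. Assume that $\|b\|_\infty<\eta_0$ and that $b$ vanishes on $[\tau-\delta,\tau+\delta]$ for some $\delta>0$. By (F2), (F3) and §3, $\mathcal E(b)<\infty$.

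Put $g=u_b(\tau)$. If the blocks lie to the right of $\tau$, then $g=\sin$. If they lie to the left, then $u_b-\sin$ solves the heat equation from time $\tau-\delta$ on. In both cases $g\in D(\Lambda)$ and $\|g-\sin\|^2\le2\mathcal E(b)$. Set $R=\lceil2+\sqrt{2\mathcal E(b)}\,\rceil$.

Apply Lemma 8 on intervals $J_i=[s_i,t_i]$ with endpoint $\tau$, shrinking to $\tau$ from the chosen side, with $\eta_i\to0$. This gives blocks $b_i$ and functions $Z_i$. We claim that
$$\liminf_i\mathcal E(b+b_i)\ge\mathcal E(b)+c_1(R)^2.\tag{13}$$

Write
$$W_i=u_{b+b_i}-u_b-Z_i=(u_{b+b_i}-g-Z_i)-(u_b-g).$$
On $J_i$, the two brackets solve equations with coefficients $1+b_i$ and $1$, respectively. Both have right-hand side $\sin-\Lambda g$, and both have initial value $u_b(s_i)-g$, which tends to $0$ in $V$. Proposition 4 gives
$$\|W_i'\|_{L^2(J_i;H)}+\|W_i(t_i)\|\to0.$$
On $[t_i,\tau+\delta]$, $W_i$ solves the heat equation. Therefore $\|W_i'\|_{L^2(s_i,\tau+\delta;H)}\to0$.

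Moreover $|Z_i(t_i)|\le C(R)|J_i|^{1/2}\to0$. By heat smoothing, $\|Z_i'\|_{L^2(\tau+\delta,\infty;H)}\to0$. Consequently
$$\liminf_i\|u_{b+b_i}'-u_b'\|_2\ge c_1(R).$$
Along any subsequence with bounded energy, $u_{b+b_i}'$ converges weakly to $u_b'$ in $L^2(H)$. Expanding the square proves (13).

Starting with $b^{(0)}=0$, we can thus add one block at a time so that
$$\mathcal E(b^{(j+1)})\ge\mathcal E(b^{(j)})+\tfrac12c_1(R_j)^2.$$
These energies tend to infinity, since otherwise the integers $R_j$ would take only finitely many values.

The blocks can be chosen as small as we like in both bounds of assertion 1. By lower semicontinuity, we can therefore arrange that $b^{(j)}$ converges uniformly to a function $b$ with
$$\|b\|_\infty<\eta_0,\qquad\|b(t)-b(s)\|_\infty\le\omega(s,t),\qquad\mathcal E(b)\ge\mathcal E(b^{(j)})-1\quad\text{for all }j.$$
So $\mathcal E(b)=\infty$. But $u_b'\in L^2(0,T;H)$ and $u_b(T)\in V$ would imply $\mathcal E(b)<\infty$. Hence (d) fails.

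If $\Gamma$ is infinite on a compact interval $J\subset(0,T)$, carry out the construction inside $J$. Then $u_b(T)\in V$ by smoothing, so $u_b'\notin L^2(0,T;H)$. Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[\min J,T]$. Then $\chi u_b$ has zero initial value and right-hand side $(\chi'+\chi)\sin x$. This completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

Normalize $T=1$, $\varphi(1)=1$ and $0\le\sigma\le1$. Put $h_n=\varphi^{-1}(2^{-n})$. By concavity, $h_{n+1}\le h_n/2$. The integral conditions in (i) and (ii) are equivalent, respectively, to
$$\sum4^{-n}h_n^{-1}<\infty\qquad\text{and}\qquad\sum2^{-n}h_n^{-1/2}<\infty.$$

**(i), necessity.** On any interval, a weighted tree has $\#\mathcal P_n\gtrsim1/\varphi^{-1}(2^{-n}\varepsilon)$. Since $\theta_I\le1$, finite cost forces the first series to converge.

**(i), sufficiency.** Let $\mathcal P_n$ be the dyadic partition of mesh $l_n\in(h_n/2,h_n]$. Let $n(\tau)$ be the first level at which $\tau$ is a partition point. For $I\in\mathcal P_n$ set
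$$\theta_I=\min_{\tau\in\partial I}2^{n(\tau)-n}.$$
Fix $(t,r)$. A cell counted in (T2) has length greater than $2r$, and at most one such cell has length $\le4r$. Each of the others has an endpoint within $2r$ of $t$. These endpoints coincide, because the corresponding meshes exceed $4r$. So the sum in (T2) is at most $3$. The squared cost is
$$\lesssim\sum_\tau4^{-n(\tau)}\lesssim\sum_n4^{-n}h_n^{-1}.$$

**(ii), sufficiency.** Form $\mathcal P_n$ by cutting where $\sigma$ crosses a multiple of one of $h_1,\dots,h_n$. Then $\#\mathcal P_n\lesssim1/h_n$. Give each cell of level $n$ the weight $c\,2^{-n}h_n^{-1/2}$, with $c$ chosen so that these numbers sum to $1$ over $n$. Then (T2) holds and the cost is finite.

**(ii), necessity.** Suppose the second series diverges. Let $\sigma_N(t)=(1+N^{-1}\log_2t)_+$ on $[0,1]$. We show that $\Gamma$ tends to infinity with $N$ for the gauges $\varphi(|\sigma_N(t)-\sigma_N(s)|)$.

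Otherwise there are trees of cost at most some fixed $G$ for arbitrarily large $N$. They satisfy $1\le\varepsilon\le G$ and $\#\mathcal P_k\le4^kG^2$. Fix $k$. For large $N$, at least half of the intervals $D_i=[2^{-i},2^{1-i}]$, $1\le i\le N$, are not cut by $\mathcal P_k$. Let $p$ be the uniform probability on the midpoints $t_i$ of these uncut intervals.

If $I\ni t_i$ has level $\le k$, then $|D_i|/2\le\delta_I(t_i)\le3|D_i|/2$. So (T2) gives $\sum\theta_Ip(I)\le2$, summing over levels $\le k$. By Cauchy–Schwarz, $\sum\varepsilon_Ip(I)^{1/2}\le\sqrt2\,G$.

Since $\sigma_N$ increases by $1/N$ on each $D_i$, we have $p(I)\le2\varphi^{-1}(\varepsilon_I)$. As the values $p(I)$ sum to $1$ on each level, it follows that
$$\sum_{n\le k}2^{-n}\varphi^{-1}(2^{-n}G)^{-1/2}\le2G.$$
This is false for large $k$.

Choose $N_j$ for which $\Gamma\ge4^j$. Concatenate time-rescaled copies of $2^{-j}\sigma_{N_j}$ inside $[\frac13,\frac23]$ to obtain a continuous nondecreasing $\sigma$. Since $\varphi(2^{-j}h)\ge2^{-j}\varphi(h)$, the resulting gauge has $\Gamma\ge2^j$ on the $j$-th piece. By (F2), $\Gamma=\infty$ on $[\frac13,\frac23]$, and Theorem 1 applies.

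Finite $p$-variation is the case $\varphi(h)=h^{1/p}$ of (ii). ∎

## 6. Proof of Theorem 3

Changes of the coefficient that are slow in $\log(1-t)$ cost little in $W^{1/p,p}$. We use them to turn $u_x$ into a Riesz product with growing $L^2$-norm. Small fast changes then produce a large time derivative.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $0\ne\psi\in C_c^\infty(1,2)$ be real, with $|\psi|,|\psi'|\le1$. For small $\epsilon>0$ put
$$\epsilon_n=\epsilon n^{-1/4},\qquad\eta_n=\epsilon n^{-2}.$$
For $t\le\frac12$ take $a=1$ and $u=\chi(6t)\sin x$. Write $r=1-t$, and set $r_0=\frac12$ and $R_0=\cos x$.

**Stage $n$.** We are given $r_{n-1}$ and a cosine polynomial $R=R_{n-1}$ with mean zero. We shall choose a large integer $k>2\deg R$ with $2k^{-2}<r_{n-1}\exp(-2^{n+1})$, and then a small $\rho<k^{-2}$. Define
$$r_n=\rho\exp(-3\cdot2^n),\qquad R_n=R\,(1+\epsilon_n\cos kx).$$
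For $r_n\le r\le r_{n-1}$ put
$$\alpha_0=\epsilon_n\chi\big(2^{-n}\log(r_{n-1}/r)\big),\qquad\alpha=\alpha_0+\eta_n\psi(k^2r),$$
$$\beta_0=\epsilon_n\chi\big(2^{-n}\log(\rho/r)\big),\qquad\beta=\beta_0+\eta_n\psi'(k^2r),$$
and
$$u(t,x)=\int_0^xR(y)(1+\alpha\cos ky)\,dy,\qquad a(t,x)=\frac{1+\beta\cos kx}{1+\alpha\cos kx}.$$

Then $u$ vanishes at $x=0$ and $x=\pi$. Near $r_{n-1}$ we have $a=1$ and $u_x=R_{n-1}$. Near $r_n$ we have $a=1$ and $u_x=R_n$. So the stages join smoothly. Also $|a-1|\lesssim\epsilon_n$ during stage $n$, so $a$ extends continuously by $a(1,x)=1$.

**The right-hand side.** Integration by parts gives
$$F_k(x):=\int_0^xR(y)\cos ky\,dy=k^{-1}R(x)\sin kx+O_R(k^{-2}).$$
Since $u_t=-\alpha'(r)F_k$ and $au_x=R(1+\beta\cos kx)$, the function $f=u_t-(au_x)_x$ equals
$$-\alpha_0'F_k-\eta_n\psi'(k^2r)\big(k^2F_k-kR\sin kx\big)+k\beta_0R\sin kx-R'(1+\beta\cos kx).$$

The first term tends to $0$ in space-time $L^2$ as $k\to\infty$, uniformly in $\rho$, because $\alpha_0$ does not depend on $k$ or $\rho$. So does the second, because it is bounded and supported on a time interval of length $k^{-2}$. Choose $k$ so that both have norm at most $2^{-n}$ and so that $k^2|F_k|^2\ge|R|^2/4$.

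Next choose $\rho$ with
$$\rho^{1/2}\big(k|R|+|R_n'|\big)\le2^{-n}.$$
The third term is supported in $r\le\rho$, so its norm is at most $2^{-n}$. The fourth has norm at most $2r_{n-1}^{1/2}|R_{n-1}'|$, which is $O(2^{-n})$ by the preceding stage.

Hence $f\in L^2(0,1;H)$. By uniqueness on each interval $[0,t]$ with $t<1$, the function $u$ is Lions' solution.

**The time derivative.** Since $k>2\deg R$, orthogonality gives
$$|R_n|^2=(1+\epsilon_n^2/2)\,|R_{n-1}|^2.$$
Hence $|R_n|^2\ge e^{c\sqrt n}$ for some $c>0$. On the interval $k^{-2}\le r\le2k^{-2}$ we have $\alpha_0'=0$. Its contribution to $\|u_t\|_2^2$ is
$$\eta_n^2\,k^2|F_k|^2\int|\psi'|^2\gtrsim\epsilon^2n^{-4}|R_{n-1}|^2\longrightarrow\infty.$$
So $u_t\notin L^2$.

**Regularity of the coefficient.** Let $\tilde a(s)=a(1-e^{-s},\cdot)$. For every $p>1$,
$$\int_0^\infty\|\tilde a'(s)\|_\infty^p\,ds\lesssim\sum_n\big(2^{n(1-p)}+n^{-2p}\big)<\infty.$$
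Changing variables and using Minkowski's inequality, we get
$$\iint\frac{\|a(t)-a(t')\|_\infty^p}{|t-t'|^2}\,dt\,dt'=\iint\frac{\|\tilde a(s)-\tilde a(s')\|^p_\infty}{4\sinh^2\frac{s-s'}2}\,ds\,ds'\le\|\tilde a'\|_{L^p}^p\int_{\mathbb R}\frac{|h|^p\,dh}{4\sinh^2(h/2)}<\infty.$$
The left side is the $p$-th power of the $W^{1/p,p}$-seminorm. ∎

## 7. Application to networks

The equation of [ADK] has the form $B(t)u'+A(t)u=f$. Here $B(t)\in\mathcal L(H)$ is strongly measurable and uniformly bounded, with $\operatorname{Re}(B(t)w,w)\ge c|w|^2$.

**Corollary 9.** *Let $A$ be symmetric with $\Gamma(\omega_A,[0,T])<\infty$. For all $u_0\in V$ and $f\in L^2(H)$, this equation has a unique solution in $H^1(H)\cap C(V)$.*

*Proof.* It suffices to work on one cell of $\mathcal P_n$, with $n$ large. Subtracting a solution for $B=1$, we may assume that the initial value is zero.

For a constant symmetric form, (2) can be replaced by the identity
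$$\|u'\|_2^2+\|Au\|_2^2+2[q(u)]=\|u'+Au\|_2^2.$$
The telescoping argument of §3.3 and passage to the limit then give
$$\|u'\|_2^2+\|Au\|_2^2\le(1+C\gamma_n)\|u'+Au\|_2^2,$$
that is, $2\operatorname{Re}\int(Au,u')\ge-C\gamma_n\|u'+Au\|_2^2$.

Testing $Bu'+Au=f$ with $u'$ now yields
$$c\|u'\|_2^2\le\|f\|_2\|u'\|_2+C\gamma_n(\|f\|_2+\|u'\|_2)^2.$$
For large $n$ this gives $\|u'\|_2+\|Au\|_2\lesssim\|f\|_2$, uniformly along the segment joining $B$ to the identity. The method of continuity gives existence and uniqueness. Continuity in $V$ follows from Theorem 1, because $u'+Au\in L^2(H)$. ∎

The network form of [ADK] becomes coercive after adding the identity, and this bounded term is absorbed on short time intervals. Their well-posedness theorem therefore holds for conductivities of finite $p$-variation, for any $p<2$ and with jumps allowed. The diffusion coefficients remain merely measurable, and the Kirchhoff conditions hold for almost every time.
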